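\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Gain}{Gain}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the complexity classification for weak subgame perfect equilibria with $\omega$-regular Boolean objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a multiplayer graph game with $\omega$-regular Boolean objectives has a weak subgame perfect equilibrium whose payoff lies between two thresholds. Brihaye, Bruy\`ere, Goeminne and Raskin classified its complexity, and Goeminne completed the B\"uchi case. We give a short proof of the whole classification: the problem is P-complete for Explicit Muller and B\"uchi objectives, NP-complete for Co-B\"uchi, Parity, Muller, Rabin and Streett objectives, and PSPACE-complete for Reachability and Safety objectives. We also recover fixed parameter tractability, and polynomial time for a fixed number of players. The upper bounds rest on one increasing sequence of sets of vertices, the Boolean case of Brice's weak negotiation function. One backward induction gives all the P- and PSPACE-hardness results. The only results imported are the completeness of SAT, QBF and the monotone circuit value problem.
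\end{abstract}

\section{Introduction}

Reactive synthesis is traditionally modeled by a \emph{zero-sum game on a graph} between a system and its environment~\cite{PR89}. When several components pursue their own goals, one turns to \emph{multiplayer games} and looks for equilibria. A \emph{Nash equilibrium} is stable against unilateral deviations, but may rely on threats that nobody would carry out. A \emph{subgame perfect equilibrium} (SPE) excludes such threats by requiring stability after every history. A \emph{weak SPE}~\cite{BBMR15} requires it only against deviations that change finitely many decisions.

The \emph{constrained existence problem} asks for a weak SPE in which some specified players win and some others lose. Brihaye, Bruy\`ere, Goeminne and Raskin~\cite{BBGR} determined its complexity for the classical $\omega$-regular objectives. For B\"uchi objectives they first obtained only membership in NP, and P-completeness came later~\cite{Goe20}.

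The proof in~\cite{BBGR} labels each vertex with a set of payoffs, prunes these sets by two alternating operations, and extracts symbolic witnesses from the result. It then uses an alternating Turing machine and algorithms for four families of two-player games, among them Horn's theorem on Explicit Muller games~\cite{Horn08}. Two of its lower bounds refer to reductions designed for other solution concepts.

\paragraph{Main contributions}
We prove the full classification (Theorem~\ref{thm:main}) and the tractability results of~\cite{BBGR} (Theorem~\ref{thm:FPT}) from the definitions. We work with a single set $X^*$ of vertices, those whose owner must win in every weak SPE that visits them. Four observations keep the proof short.
\begin{itemize}
\item One induction shows both that weak SPEs obey the constraints imposed by $X^*$ and that these constraints can be met from every vertex (Lemma~\ref{lem:respect}). No existence theorem and no non-emptiness test is needed.
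\item The number of distinct vertices that a single play can visit bounds both the number of iterations leading to $X^*$ and the size of the plays to be examined (Lemma~\ref{lem:bounds}). Membership in PSPACE is then a plain recursion on the definition of $X^*$.
\item Each prefix-independent objective considered here, and its complement, is a union of polynomially many Streett objectives (Lemma~\ref{lem:union}). All the deterministic time bounds thus come from one search for a cycle, and no two-player game is solved.
\item A player who is indifferent acts as an OR gate, and a player who loses in the intended outcome acts as an AND gate (Lemma~\ref{lem:eval}). This gives the lower bounds for Explicit Muller, B\"uchi, Reachability and Safety objectives together.
\end{itemize}

\paragraph{Related work}
The closest earlier work is that of Brice~\cite{Brice26}, who characterizes the outcomes of weak SPEs by a \emph{weak negotiation function} and applies it to complexity and existence questions for mean-payoff games. Our operator $\Phi$ is the Boolean form of that function, and Theorem~\ref{thm:charac} is the Boolean case of his characterization. We claim neither as new. Such vertex labelings appeared earlier for reachability games~\cite{BBGRB20,BG20}; see also~\cite{Goe21}. Our contribution is the short derivation of the whole classification from this operator.

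Several other ingredients are borrowed. Punishing the last deviator with a fixed play goes back to Abreu~\cite{Abreu88} and underlies the witnesses of~\cite{BBGR}. Fixing winning edges stage by stage is the idea of Ummels's existence proof for SPEs~\cite{Ummels06}; for the existence of weak SPEs see~\cite{BLPR21}. Guessing a labeling to get membership in NP is done in~\cite{BRB22} for SPEs in parity games, and short lassos are used in~\cite{BBMU15}. Lemma~\ref{lem:pairs} is the refinement of strongly connected components of Emerson and Lei~\cite{EL87}, adapted in the way Ummels~\cite{Ummels08} adapts it to Nash equilibria. The reduction from SAT is also Ummels's~\cite{Ummels08}, up to presentation. The extended game of Section~\ref{sec:PSPACE} is the one used in~\cite{BBGR}, and our game for QBF is a simplification of theirs.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} gives the definitions and states the classification. Section~\ref{sec:charac} describes the outcomes of weak SPEs. Section~\ref{sec:classes} treats the NP-complete and PSPACE-complete cases, and Section~\ref{sec:FPT} the P-complete cases and fixed parameter tractability. Section~\ref{sec:conc} concludes.

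\section{Preliminaries}\label{sec:prelim}

This section fixes the model, recalls the one-shot deviation principle, and states the main theorem.

\subsection{Multiplayer Boolean games}

\begin{defi}[Boolean game]
A \emph{Boolean game} consists of a set of players $\Pi=\{1,\dots,n\}$, a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_{i\in\Pi}$ of $V$, an initial vertex $v_0$, and for each player~$i$ a function $\Gain_i$ from infinite paths to $\{0,1\}$.
\end{defi}

A \emph{play} is an infinite path, starting at any vertex. A \emph{history} is a nonempty finite path from $v_0$. Player~$i$ \emph{owns} the vertices of $V_i$ and the histories that end in $V_i$. He \emph{wins} a play $\rho$ if $\Gain_i(\rho)=1$, and \emph{loses} it otherwise. His \emph{objective} is the set of plays that he wins. The \emph{payoff} of $\rho$ is $\Gain(\rho)=(\Gain_i(\rho))_{i\in\Pi}$. We write $\Occ(\rho)$ and $\Inf(\rho)$ for the sets of vertices that $\rho$ visits at least once and infinitely often. A \emph{lasso} is a play $\alpha\beta^\omega$, and its \emph{length} is that of the word $\alpha\beta$.

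\begin{defi}[Classical objectives]
Let $F\subseteq V$, let $\Omega:V\to\{1,\dots,d\}$ be a coloring, and let $(G_j,R_j)_{1\le j\le m}$ be pairs of subsets of $V$. Each objective consists of the plays $\rho$ with the following property.
\begin{itemize}
\item \emph{Reachability}: $\Occ(\rho)\cap F\neq\emptyset$. \emph{Safety}: $\Occ(\rho)\cap F=\emptyset$.
\item \emph{B\"uchi}: $\Inf(\rho)\cap F\neq\emptyset$. \emph{Co-B\"uchi}: $\Inf(\rho)\cap F=\emptyset$.
\item \emph{Parity}: the largest color in $\Omega(\Inf(\rho))$ is even.
\item \emph{Explicit Muller}: $\Inf(\rho)\in\mathcal F$, for a given list $\mathcal F$ of sets of vertices.
\item \emph{Muller}: $\Omega(\Inf(\rho))\in\mathcal F$, for a given list $\mathcal F$ of sets of colors.
\item \emph{Rabin}: for some $j$, the set $\Inf(\rho)$ meets $G_j$ and misses $R_j$.
\item \emph{Streett}: for all $j$, if $\Inf(\rho)$ meets $G_j$ then it meets $R_j$.
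\end{itemize}
\end{defi}

All players of a game have objectives of the same type, and we write $F_i$ or $\mathcal F_i$ for the data of player~$i$. Except for Reachability and Safety, the gains depend only on $\Inf(\rho)$. In particular they are \emph{prefix-independent}: deleting a finite prefix of a play does not change them.

\subsection{Solution concepts}

A \emph{strategy profile} $\sigma$ maps each history to a successor of its last vertex. The \emph{strategy} of player~$i$ is its restriction to the histories he owns. For a history $h$, consider the play that begins with $h$ and then follows $\sigma$. We denote its payoff by $g^\sigma(h)$. Its suffix from the last vertex of $h$ on is the \emph{subgame outcome} $\langle\sigma\rangle_h$. The \emph{outcome} of $\sigma$ is $\langle\sigma\rangle_{v_0}$.

\begin{defi}[Weak SPE]
A profile $\sigma$ is a \emph{weak SPE} if $g^\tau_i(h)\le g^\sigma_i(h)$ for every history $h$, every player~$i$, and every profile $\tau$ obtained by changing the strategy of~$i$ on finitely many histories.
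\end{defi}

The next principle is from~\cite{BBMR15}. We include its proof.

\begin{prop}\label{prop:oneshot}
A profile $\sigma$ is a weak SPE if and only if
\begin{equation}\label{eq:oneshot}
g^\sigma_i(hw)\le g^\sigma_i(h)\qquad\text{whenever $i$ owns the history $h$ and $hw$ is a history.}
\end{equation}
\end{prop}

\begin{proof}
For necessity, change $\sigma$ at $h$ only. For sufficiency, let $h,i,\tau$ be as in the definition, and let $h=h_0,h_1,\dots$ be the successive histories when $\tau$ is followed from $h$. The sequence $g_i^\sigma(h_t)$ is unchanged at a move of another player, and by~\eqref{eq:oneshot} it does not increase at a move of~$i$. For large $t$ no changed decision lies ahead, so $g_i^\sigma(h_t)=g_i^\tau(h)$.
\end{proof}

\subsection{Constraint problem}

\begin{defi}[Constraint problem]
The input is a Boolean game and two vectors $x,y\in\{0,1\}^n$. The question is whether the outcome $\rho$ of some weak SPE satisfies $x\le\Gain(\rho)\le y$ componentwise.
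\end{defi}

\begin{thm}[\cite{BBGR,Goe20}]\label{thm:main}
The complexity of the constraint problem is as follows.
\begin{center}
\upshape
\begin{tabular}{|l|l|l|}
\hline
Objectives & Complexity & Proof\\ \hline\hline
Explicit Muller, B\"uchi & P-complete & Theorem~\ref{thm:P}\\ \hline
Co-B\"uchi, Parity, Muller, Rabin, Streett & NP-complete & Theorem~\ref{thm:NP}\\ \hline
Reachability, Safety & PSPACE-complete & Theorem~\ref{thm:PSPACE}\\ \hline
\end{tabular}
\end{center}
\end{thm}

For the lower bounds we use three classical facts. Satisfiability of formulas in conjunctive normal form (SAT) is NP-complete~\cite{Cook71}. Truth of prenex quantified Boolean formulas with a matrix in that form (QBF) is PSPACE-complete~\cite{SM73}. Evaluating a monotone circuit on a given input is P-complete under logarithmic space reductions~\cite{Gold77}.

\section{Characterization}\label{sec:charac}

In this section the gains are prefix-independent. We define the set $X^*$, show that it determines the outcomes of weak SPEs, and bound the work needed to find it.

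\subsection{The fixpoint}

\begin{defi}
Let $X\subseteq V$. A play \emph{respects} $X$ if it is won by the owner of every vertex of $X$ that it visits. An edge $(v,w)$ is \emph{$X$-winning} if the owner of $v$ wins every play from $w$ that respects $X$. We denote by $\Phi(X)$ the set of vertices with an outgoing $X$-winning edge.
\end{defi}

A larger set is respected by fewer plays, so $\Phi$ is monotone. The sets
\[
X_0=\emptyset,\qquad X_{k+1}=\Phi(X_k)
\]
therefore increase to a fixpoint $X^*$. By induction on $k$, any set $Y$ with $\Phi(Y)\subseteq Y$ contains every $X_k$, and hence $X^*$.

We fix a successor $s(v)$ of each vertex $v$. If $v\in X_{k+1}\setminus X_k$, we choose it so that $(v,s(v))$ is $X_k$-winning. If $v\notin X^*$, the choice is arbitrary.

\begin{example}
The running example of~\cite{BBGR} has the edges $v_0\to v_1,v_4$; $v_1\to v_2$; $v_2\to v_1,v_3$; $v_4\to v_5,v_6$; and self-loops on $v_3,v_5,v_6$. Player~2 owns $v_0,v_3,v_4$ and player~1 owns the rest. The B\"uchi sets are $F_1=\{v_1\}$ and $F_2=\{v_3,v_5\}$. Here $X_1=\{v_3,v_4\}$. The play $v_4v_6^\omega$ does not respect $X_1$, and the edge $(v_0,v_4)$ is $X_1$-winning. We get $X^*=X_2=\{v_0,v_3,v_4\}$, so the plays from $v_0$ that respect $X^*$ are those won by player~2.
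\end{example}

\subsection{Outcomes of weak SPEs}

\begin{thm}[Characterization]\label{thm:charac}
A play from $v_0$ is the outcome of a weak SPE if and only if it respects $X^*$.
\end{thm}

Both directions use the following lemma.

\begin{lemma}\label{lem:respect}
Let $\sigma$ be a profile such that $g^\sigma_i(h\,s(v))\le g^\sigma_i(h)$ whenever the history $h$ ends in $v\in V_i$. Then every subgame outcome of $\sigma$ respects $X^*$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that every subgame outcome respects $X_k$. This is trivial for $k=0$. Assume it for $k$. Suppose that $\langle\sigma\rangle_h$ visits a vertex $v\in X_{k+1}\setminus X_k$, owned by~$i$, and let $h'$ be the history at this visit. The play $\langle\sigma\rangle_{h's(v)}$ starts at $s(v)$ and respects $X_k$, so $i$ wins it. Hence $g_i^\sigma(h)=g_i^\sigma(h')\ge g_i^\sigma(h's(v))=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charac}]
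$(\Rightarrow)$ By~\eqref{eq:oneshot}, the lemma applies to every weak SPE.

$(\Leftarrow)$ The lemma also applies to the profile that always moves from $v$ to $s(v)$, whatever the initial vertex, since its hypothesis then holds with equality. So from every vertex $w$ some play respects $X^*$. Among these plays, let $\pi_{i,w}$ be one with the least gain for player~$i$.

Let $\rho$ be a play from $v_0$ that respects $X^*$. Define $\sigma$ to follow a \emph{current play}, initially $\rho$. Whenever a player~$i$ departs from the current play by moving to $w$, the current play becomes $\pi_{i,w}$. The outcome of $\sigma$ is $\rho$.

To check~\eqref{eq:oneshot}, let $h$ end in $v\in V_i$. We may assume that $g_i^\sigma(h)=0$ and $w\ne\sigma(h)$. The current play respects $X^*$, visits $v$ and is lost by~$i$. So $v\notin X^*=\Phi(X^*)$, and the edge $(v,w)$ is not $X^*$-winning. Thus $i$ loses $\pi_{i,w}$, that is, $g_i^\sigma(hw)=0$.
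\end{proof}

\subsection{Few iterations and short plays}

Let $N$ be any integer such that no play visits more than $N$ distinct vertices. A lasso is \emph{short} if its length is at most $2N^2$.

\begin{lemma}\label{lem:bounds}
\begin{enumerate}
\item $X^*=X_N$.
\item Suppose that the gains depend only on $\Inf$. If a play respects $X$, then so does a short lasso with the same first vertex and the same payoff.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $v\in X_{k+1}\setminus X_k$ with $k\ge1$. The edge $(v,s(v))$ is $X_k$-winning but not $X_{k-1}$-winning. So some play from $s(v)$ respects $X_{k-1}$ but not $X_k$, and this play visits $X_k\setminus X_{k-1}$. Repeating the argument, we get a path from $v$ that meets each of the $k+1$ disjoint sets $X_{j+1}\setminus X_j$, $0\le j\le k$. Hence $k+1\le N$, and $X_{N+1}=X_N$.

2. Let $\rho$ be the play. Any vertex of $\Inf(\rho)$ is joined to any other, or to itself, by a path of between $1$ and $N$ edges inside $\Inf(\rho)$. So a closed walk of length at most $N^2$ visits exactly $\Inf(\rho)$. Reach it from the first vertex of $\rho$ by a simple path inside $\Occ(\rho)$, and repeat it forever. This lasso has the payoff of $\rho$ and visits no new vertex.
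\end{proof}

\section{Complexity classes of the constraint problem}\label{sec:classes}

We now prove the last two rows of Theorem~\ref{thm:main}. The upper bounds are direct applications of Theorem~\ref{thm:charac} and Lemma~\ref{lem:bounds}.

\subsection{NP-completeness}

\begin{thm}\label{thm:NP}
For Co-B\"uchi, Parity, Muller, Rabin and Streett objectives, the constraint problem is NP-complete.
\end{thm}

\begin{proof}
\emph{Membership.} Take $N=|V|$. Guess a set $Y\subseteq V$ and the following short lassos, all respecting $Y$:
\begin{itemize}
\item for each edge $(v,w)$ with $v\notin Y$, one from $w$ that is lost by the owner of $v$;
\item one from $v_0$ whose payoff lies between $x$ and $y$.
\end{itemize}
These conditions can be checked in polynomial time. On a positive instance, $Y=X^*$ works by Theorem~\ref{thm:charac} and Lemma~\ref{lem:bounds}. Conversely, the lassos of the first kind show that $\Phi(Y)\subseteq Y$, so $X^*\subseteq Y$. The last lasso then respects $X^*$ and is the outcome of a weak SPE.

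\emph{Hardness.} Let $C_1\wedge\dots\wedge C_r$ be an instance of SAT with nonempty clauses. The game starts at $c_1$ and has the edges
\[
c_j\to(j,\ell),\qquad (j,\ell)\to c_{j+1},\qquad (j,\ell)\to\bot,\qquad \bot\to\bot
\]
for $1\le j\le r$ and $\ell\in C_j$, where $c_{r+1}=c_1$. Player~$0$ owns $\bot$ and the vertices $c_j$, and has the Co-B\"uchi set $\{\bot\}$. Each literal $\ell$ is a player who owns the vertices $(j,\ell)$. His Co-B\"uchi set consists of the vertices $(j,\neg\ell)$. The only constraint is that player~$0$ wins.

Suppose that the outcome of a weak SPE avoids $\bot$. If it visits $(j,\ell)$, then player~$\ell$ could win by moving to $\bot$, so by~\eqref{eq:oneshot} he wins the outcome. Hence the literals seen infinitely often include no complementary pair. They also meet every clause, so the formula is satisfiable.

Conversely, fix a satisfying assignment. Let player~$0$ always choose a true literal, let true literals move to the next clause, and let false literals move to $\bot$. From $c_j$ or from a true literal, the play sees neither $\bot$ nor a false literal, so player~$0$ and all true literals win. From a false literal, the play goes to $\bot$ and that literal wins. Every player thus wins wherever he has a choice, and~\eqref{eq:oneshot} holds.

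Finally, the Co-B\"uchi objective given by $F$ is the Rabin objective with the pair $(V,F)$ and the Streett objective with the pair $(F,\emptyset)$. With color $3$ on $F$ and color $2$ elsewhere, it is also the Parity objective and the Muller objective $\{\{2\}\}$.
\end{proof}

\subsection{PSPACE-completeness}\label{sec:PSPACE}

\begin{thm}\label{thm:PSPACE}
For Reachability and Safety objectives, the constraint problem is PSPACE-complete.
\end{thm}

\subsubsection{PSPACE-membership}

The \emph{extended game} records which sets $F_i$ have been visited. Its vertices are the pairs $(v,I)\in V\times2^\Pi$, each owned by the owner of $v$. Its initial vertex is $(v_0,\{i\mid v_0\in F_i\})$, and its edges are
\[
(v,I)\to\bigl(w,\;I\cup\{i\mid w\in F_i\}\bigr)\qquad\text{for }(v,w)\in E.
\]
Player~$i$ uses $\{(v,I)\mid i\in I\}$ as a B\"uchi set in the case of Reachability, and as a Co-B\"uchi set in the case of Safety. Projection on $V$ is a bijection between the histories of the two games, and between their plays from the initial vertices. It preserves owners and payoffs, so the two games have the same weak SPEs.

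\begin{proof}[Proof of Theorem~\ref{thm:PSPACE}, membership]
We work in the extended game without constructing it. The component $I$ only grows along a play, so we can take $N=(n+1)|V|$. Short lassos then have polynomial size.

We decide whether a vertex $u$ lies in $X_k$ by recursion on $k$. For $k=0$ it does not. For $k\geq 1$, by Lemma~\ref{lem:bounds}, it does exactly when $u$ has a successor from which no short lasso both respects $X_{k-1}$ and is lost by the owner of $u$. Enumerate the successors and the short lassos, and test whether a lasso respects $X_{k-1}$ by recursive calls on its vertices. Each level of the recursion stores $u$, one lasso and a position in it. So membership in $X^*=X_N$ is decided in polynomial space.

It remains to enumerate the short lassos from the initial vertex, and to accept if one of them respects $X^*$ and has a payoff between $x$ and $y$.
\end{proof}

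\subsubsection{PSPACE-hardness}

The next lemma is used here and again for P-hardness.

\begin{defi}[Evaluation game]
An \emph{evaluation game} is a Boolean game with two vertices $\top$ and $\bot$ whose only outgoing edges are self-loops, and with no other cycle. Each history $h$ that ends elsewhere has one of two types.
\begin{itemize}
\item Type $\vee$: the owner of $h$ has the same gain in all plays that extend $h$.
\item Type $\wedge$: among the plays that extend $h$, he wins exactly those that reach $\bot$.
\end{itemize}
A history is \emph{true} if it ends in $\top$ and \emph{false} if it ends in $\bot$. The value of any other history is the disjunction or the conjunction, according to its type, of the values of its one-step extensions.
\end{defi}

\begin{lemma}\label{lem:eval}
An evaluation game has a weak SPE whose outcome reaches $\top$ if and only if the history $v_0$ is true.
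\end{lemma}

\begin{proof}
$(\Leftarrow)$ Every history has a one-step extension with the same value. Let $\sigma$ choose one, so that $\sigma$ leads from $h$ to $\top$ exactly when $h$ is true. Inequality~\eqref{eq:oneshot} could fail only at a history of type $\wedge$ whose owner loses. Such a history is true, hence so are all its one-step extensions, and he loses from them too.

$(\Rightarrow)$ Let $\sigma$ be a weak SPE. We show by backward induction that $h$ is true whenever $\sigma$ leads from $h$ to $\top$. This is clear if $h$ ends in $\top$. If $h$ has type $\vee$, apply the induction hypothesis to $h\,\sigma(h)$. If $h$ has type $\wedge$, its owner loses, so by~\eqref{eq:oneshot} he loses from every extension $hw$. Thus $\sigma$ leads from every $hw$ to $\top$, and they are all true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PSPACE}, hardness]
Let $\psi=Q_1z_1\dots Q_mz_m\,(C_1\wedge\dots\wedge C_r)$ be an instance of QBF. The game starts at $q_1$. Besides the self-loops on $\top$ and $\bot$, it has the edges
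\[
q_k\to z_k\to q_{k+1},\qquad q_k\to\neg z_k\to q_{k+1},\qquad c_j\to c_{j+1},\qquad c_j\to\bot
\]
for $1\le k\le m$ and $1\le j\le r$, where $q_{m+1}=c_1$ and $c_{r+1}=\top$. Player~$j$ owns $c_j$, player~$\forall$ owns the vertices $q_k$ with $Q_k=\forall$, and player~$\exists$ owns the rest. Put $T=\bot$ for Reachability and $T=\top$ for Safety. Viewing clauses as sets of literal vertices, let
\[
F_\exists=\emptyset,\qquad F_\forall=\{T\},\qquad F_j=C_j\cup\{T\}.
\]
The only constraint is that $\forall$ loses, which means that the outcome reaches $\top$.

In both cases this is an evaluation game. The histories of $\exists$ have type $\vee$, and those of $\forall$ have type $\wedge$. A history ending in $c_j$ has chosen an assignment. If this assignment satisfies $C_j$, the gain of $j$ is already settled. The history then has type $\vee$, and its value is that of its extension to $c_{j+1}$. Otherwise $j$ wins exactly when $\bot$ is reached, so the history has type $\wedge$ and is false.

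A history ending in $c_1$ is therefore true exactly when its assignment satisfies all clauses. So $q_1$ is true exactly when $\psi$ is, and Lemma~\ref{lem:eval} concludes.
\end{proof}

\section{Fixed parameter tractability}\label{sec:FPT}

This section proves the first row of Theorem~\ref{thm:main} and the parameterized bounds. In both cases we compute $X^*$ by iterating $\Phi$.

\subsection{The decision algorithm}

Let the gains be prefix-independent. A \emph{query} consists of a set $X$, a vertex $w$ and thresholds $x,y$. It asks whether some play from $w$ respects $X$ and has a payoff between $x$ and $y$. One query decides whether an edge is $X$-winning, and $X^*=X_{|V|}$. By Theorem~\ref{thm:charac}, the constraint problem is thus solved with $|V|\cdot|E|+1$ queries.

\subsection{Existence of a play}

A play $\rho$ \emph{satisfies} a pair $(A,B)$ of sets of vertices if $\Inf(\rho)$ meets $B$ or misses $A$. If the pair is marked \emph{strong}, we require instead that $\Inf(\rho)$ meets $B$ or $\Occ(\rho)$ misses $A$. Thus $(V,B)$ says that $B$ is visited infinitely often, $(A,\emptyset)$ that $A$ is visited finitely often, and the strong pair $(A,\emptyset)$ that $A$ is never visited. A Streett objective is given by a list of pairs, none of them strong.

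\begin{lemma}\label{lem:pairs}
Given a vertex $w$ and a list of pairs, some of them strong, one can decide in polynomial time whether a play from $w$ satisfies them all.
\end{lemma}

\begin{proof}
For each vertex $u$ do the following, starting with $K=V$. Let $C$ be the set of vertices that lie on a closed walk of positive length through $u$ inside $K$. Call a pair $(A,B)$ \emph{dead} if $B\cap C=\emptyset$. Remove from $K$ the set $A$ of every dead pair, recompute $C$, and repeat until $K$ stops shrinking. Accept if $C\ne\emptyset$ and some path from $w$ to $u$ avoids the set $A$ of every dead strong pair.

If we accept, follow this path and then repeat a closed walk that visits exactly $C$. This play satisfies all pairs. Conversely, let a play $\rho$ from $w$ satisfy all pairs, and let $u\in\Inf(\rho)$. The inclusion $\Inf(\rho)\subseteq K$ is invariant: it implies $\Inf(\rho)\subseteq C$, so $\Inf(\rho)$ misses the set $A$ of each dead pair. For the same reason $\rho$ never visits the set $A$ of a dead strong pair. So we accept.
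\end{proof}

\begin{lemma}\label{lem:union}
Each of the following objectives, and its complement, can be written in polynomial time as a union of at most $t$ Streett objectives:
\begin{itemize}
\item Co-B\"uchi, B\"uchi and Parity objectives, with $t=1$;
\item Rabin and Streett objectives with $m$ pairs, with $t=m+1$;
\item Muller objectives, with $t=d\,|\mathcal F|+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Co-B\"uchi and B\"uchi objectives are complementary, and are given by $(F,\emptyset)$ and $(V,F)$. A Parity objective is given by the pairs $(\Omega^{-1}(c),\{v\mid\Omega(v)>c\})$ for odd $c\in\Omega(V)$, and its complement by these pairs for even $c$. Rabin and Streett objectives with the same pairs are complementary, and the former is the union over $j$ of the Streett objectives $\{(V,G_j),(R_j,\emptyset)\}$.

For a Muller objective, discard unused colors and write sets of colors as words in $\{0,1\}^d$. Prescribing a prefix of the word $\Omega(\Inf(\rho))$ is a Streett objective, with one pair per letter. So the objective is a union of $|\mathcal F|$ Streett objectives. For its complement we may assume $\mathcal F\neq\emptyset$. A word lies outside $\mathcal F$ exactly when one of its prefixes begins no word of $\mathcal F$. A shortest such prefix is obtained from a prefix of a word of $\mathcal F$ by flipping the last letter, so there are at most $d\,|\mathcal F|$ of them.
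\end{proof}

A \emph{cover} of a game is a list of Streett objectives whose union contains all plays, each given with a payoff $p$ shared by all its plays. Given a cover, a query is answered as follows. For each member with $x\le p\le y$, add the strong pairs $(X\cap V_i,\emptyset)$ for all $i$ with $p_i=0$, and apply Lemma~\ref{lem:pairs}. So \emph{the constraint problem is solved in time polynomial in the sizes of the game and of a cover}.

\subsection{P-completeness and FPT}

\begin{thm}\label{thm:P}
For Explicit Muller and B\"uchi objectives, the constraint problem is P-complete.
\end{thm}

\begin{proof}
\emph{Membership.} For Explicit Muller objectives, let $\mathcal F=\bigcup_i\mathcal F_i$. For each $F\in\mathcal F$, the plays with $\Inf(\rho)=F$ form a Streett objective and share their payoff. All other plays have payoff $(0,\dots,0)$. They form the complement of the Muller objective $\mathcal F$ in which each vertex is its own color. Lemma~\ref{lem:union} thus gives a cover in polynomial time.

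For B\"uchi objectives, a query is a single instance of Lemma~\ref{lem:pairs}. Take the strong pairs $(X\cap V_i,F_i)$ for all $i$, the pairs $(V,F_i)$ for $x_i=1$, and the pairs $(F_i,\emptyset)$ for $y_i=0$.

\emph{Hardness.} Take a monotone circuit with its input, merge the true inputs into $\top$ and the false ones into $\bot$, and add self-loops on these two vertices. Start at the output gate, with an edge from each gate to each of its arguments. Player~1 owns the OR gates, $\top$ and $\bot$, and never wins. Player~2 owns the AND gates, and wins exactly when $\bot$ is reached. These objectives are given by $\mathcal F_1=\emptyset$ and $\mathcal F_2=\{\{\bot\}\}$, or by the B\"uchi sets $F_1=\emptyset$ and $F_2=\{\bot\}$. This is an evaluation game. By Lemma~\ref{lem:eval}, player~2 loses in some weak SPE exactly when the circuit evaluates to true.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The remaining results of~\cite{BBGR} on the constraint problem for weak SPEs follow from the same two lemmas. Recall that \emph{fixed parameter tractable} means solvable in polynomial time up to a factor that is a computable function of the parameters.

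\begin{thm}[\cite{BBGR}]\label{thm:FPT}
The constraint problem is fixed parameter tractable with the following parameters:
\begin{itemize}
\item $n$, for Reachability, Safety, B\"uchi, Co-B\"uchi and Parity objectives;
\item $n$ and the numbers of pairs, for Rabin and Streett objectives;
\item $n$, the numbers of colors and the sizes $|\mathcal F_i|$, for Muller objectives.
\end{itemize}
For fixed $n$, it is solvable in polynomial time for all these objectives.
\end{thm}

\begin{proof}
For the objectives of Lemma~\ref{lem:union}, let $t$ be the largest of its bounds over all players. For each player, choose one of the at most $2t$ Streett objectives that make up his objective and its complement. Intersect the $n$ choices by concatenating their lists of pairs. This gives a cover with at most $(2t)^n$ members, and so a running time of $(2t)^{O(n)}$ times a polynomial. Here $t$ is bounded both by a function of the parameters and by a polynomial in the input size. For Reachability and Safety, apply this to the extended game, which has $2^n|V|$ vertices and for which $t=1$.
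\end{proof}

\begin{remark}
When only $n$ is fixed, it matters that Streett objectives are left unexpanded. Section~5.2 of the arXiv version of~\cite{BBGR} passes to a disjunctive normal form. For a Streett objective with $m$ pairs this form has $2^m$ terms, whereas $2m$ are counted there. The proof above avoids that step.
\end{remark}

\section{Conclusion and future work}\label{sec:conc}

All the upper bounds for weak SPEs come from the set $X^*$. It is guessed for membership in NP, evaluated recursively for membership in PSPACE, and computed by iteration in the tractable cases. The lower bounds come from one evaluation lemma and one reduction from SAT.

The polynomial space algorithm uses little about the extended game: its vertices have small descriptions, its edges and payoffs are easy to compute, and each play visits few distinct vertices. It would be interesting to know which quantitative objectives admit an extended game with these properties.

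\begin{thebibliography}{99}
\small

\bibitem{Abreu88} D.~Abreu. On the theory of infinitely repeated games with discounting. \emph{Econometrica} 56(2):383--396, 1988.

\bibitem{BBMU15} P.~Bouyer, R.~Brenguier, N.~Markey and M.~Ummels. Pure Nash equilibria in concurrent deterministic games. \emph{Logical Methods in Computer Science} 11(2), 2015.

\bibitem{Brice26} L.~Brice. The weak negotiation function. arXiv:2611.34442, 2026.

\bibitem{BRB22} L.~Brice, J.-F.~Raskin and M.~van den Bogaard. On the complexity of SPEs in parity games. In \emph{CSL 2022}, LIPIcs 216. arXiv:2107.07458.

\bibitem{BBGR} T.~Brihaye, V.~Bruy\`ere, A.~Goeminne and J.-F.~Raskin. Constrained existence problem for weak subgame perfect equilibria with $\omega$-regular Boolean objectives (full version). arXiv:1806.05544, 2018. Our comparisons refer to this version. Journal version: \emph{Information and Computation}, article 104594, 2021.

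\bibitem{BBGRB20} T.~Brihaye, V.~Bruy\`ere, A.~Goeminne, J.-F.~Raskin and M.~van den Bogaard. The complexity of subgame perfect equilibria in quantitative reachability games. \emph{Logical Methods in Computer Science} 16(4), 2020.

\bibitem{BBMR15} T.~Brihaye, V.~Bruy\`ere, N.~Meunier and J.-F.~Raskin. Weak subgame perfect equilibria and their application to quantitative reachability. In \emph{CSL 2015}. arXiv:1504.01557.

\bibitem{BG20} T.~Brihaye and A.~Goeminne. On subgame perfect equilibria in turn-based reachability timed games. arXiv:2006.10491, 2020.

\bibitem{BLPR21} V.~Bruy\`ere, S.~Le~Roux, A.~Pauly and J.-F.~Raskin. On the existence of weak subgame perfect equilibria. \emph{Information and Computation} 276:104553, 2021.

\bibitem{Cook71} S.~A.~Cook. The complexity of theorem-proving procedures. In \emph{STOC 1971}.

\bibitem{EL87} E.~A.~Emerson and C.-L.~Lei. Modalities for model checking: branching time logic strikes back. \emph{Science of Computer Programming} 8(3):275--306, 1987.

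\bibitem{Goe20} A.~Goeminne. Constrained existence of weak subgame perfect equilibria in multiplayer B\"uchi games. \emph{Information Processing Letters}, article 105996, 2020.

\bibitem{Goe21} A.~Goeminne. \emph{Equilibria in multiplayer games played on graphs}. PhD thesis, Universit\'e de Mons and Universit\'e libre de Bruxelles, 2021.

\bibitem{Gold77} L.~M.~Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News} 9(2):25--29, 1977.

\bibitem{Horn08} F.~Horn. Explicit Muller games are PTIME. In \emph{FSTTCS 2008}.

\bibitem{PR89} A.~Pnueli and R.~Rosner. On the synthesis of a reactive module. In \emph{POPL 1989}.

\bibitem{SM73} L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring exponential time. In \emph{STOC 1973}.

\bibitem{Ummels06} M.~Ummels. Rational behaviour and strategy construction in infinite multiplayer games. In \emph{FSTTCS 2006}.

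\bibitem{Ummels08} M.~Ummels. The complexity of Nash equilibria in infinite multiplayer games. In \emph{FoSSaCS 2008}.

\end{thebibliography}

\end{document}
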